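\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{algorithm}{Algorithm}

\newcommand{\sH}{\mathscr{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\large\bfseries The Canonical Completion of Covariance Kernels: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A covariance kernel specified only on a \emph{serrated domain}, a finite union of squares along the diagonal of $I\times I$, has a canonical completion. Waghmare and Panaretos constructed it by filling in one missing rectangle at a time. They proved that the result does not depend on the order of filling, and that it is the only completion with the global Markov property. We give a one-page proof of this theorem, with no assumption of continuity, boundedness or nondegeneracy. We write down a Hilbert space whose inner product is an inclusion--exclusion sum of the local inner products, and take its reproducing kernel. Positivity is then automatic, the Markov property follows from a cut-off argument, and independence of the order is a consequence. The same space yields a short proof of their necessary and sufficient condition for unique completion.
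\end{abstract}

\tableofcontents

\section{Introduction}

Let $I$ be an interval, and suppose that the values $K_\Omega$ of a kernel are prescribed on a set $\Omega\subset I\times I$ surrounding the diagonal. Can the remaining values be chosen so that the result is a covariance? Is one choice distinguished among all others? When is there no choice at all?

For matrices these questions are classical. Dym \& Gohberg \cite{DG} treated bands, and Grone et al.\ \cite{GJSW} general patterns. In the positive-definite case the distinguished completion maximises the determinant, and its inverse vanishes off $\Omega$. For kernels the questions arise when a covariance is to be estimated from short fragments of sample paths, and here neither determinants nor inverse matrices are at hand. Waghmare \& Panaretos \cite{WP} answered them for serrated domains. Their main theorem \cite[Theorems 3.2, 3.3 and 4.2]{WP} says that a recursive filling procedure always produces a completion, that every order of filling produces the same one, and that no other completion has the global Markov property with respect to $\Omega$.

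The proof in \cite{WP} follows the recursion. Positivity for two squares is checked case by case from a feature map. Independence of the order is proved for three squares by an operator identity, and then in general by induction. A further orthogonality lemma passes from the overlaps of the squares to arbitrary separating sets. The same authors later gave a more general treatment \cite{WP2}. There the completion is again obtained by iterating a two-set formula, expressed through contraction maps, and a closed form is derived for the norm of its reproducing kernel Hilbert space (RKHS).

We take that norm as the \emph{definition} of the completion (Section \ref{sec:canon}). Regrouping its terms shows that it is a Hilbert norm and that its kernel has the prescribed values. Each term involves a single square, and this gives the Markov property for all separating sets at once. The Markov property in turn dictates every value written by the recursion, whatever the order (Section \ref{sec:markov}). Thus we need no two-square or three-square case, no comparison between orders, and no description of the separating sets. The only tool is Aronszajn's restriction theorem \cite{Ar}, whose short proof we include. The criterion for unique completion, which in \cite{WP} takes two more lemmas and another induction, follows directly from the same space (Section \ref{sec:unique}). Section \ref{sec:all} records the description of all completions. It is not needed for the main theorem, and there we claim no simplification. We do not treat the estimation theory of \cite{WP}. All proofs are in Section \ref{sec:proofs}.

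The ingredients have earlier sources. The norm \eqref{eq:ip} is that of \cite[Section 5]{WP2}, the closest earlier work. It is the kernel form of the clique--separator formula for the inverse covariance of a decomposable Gaussian model \cite[Chapter 5]{La}. For invertible matrices, that formula has served as a definition before, for instance in Csikv\'ari \& Szegedy \cite[Lemma 12.1]{CS} and Watanabe \cite[Lemma 13.9]{Wa}. Deducing a Markov property from locality of an RKHS inner product is an idea of Pitt \cite{Pi} and K\"unsch \cite{Ku}. Existence alone also has short proofs by conditionally independent gluing; see Dawid \& Lauritzen \cite{DL} for distributions and Qiu \cite{Qi} for kernels that share one point. Our contribution is to show that starting from the norm works for arbitrary, possibly singular, kernels and delivers the whole theorem.

\section{Background and Notation}\label{sec:back}

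A \emph{covariance} on a set $T$ is a symmetric positive-semidefinite function $K:T\times T\to\mathbb R$. Its RKHS $\sH(K)$ is the unique Hilbert space of functions on $T$ that contains each $k_t=K(t,\cdot)$ and satisfies $\ip{f}{k_t}=f(t)$. The $k_t$ span a dense subspace, and norm convergence implies pointwise convergence. Conversely, a Hilbert space of functions with continuous point evaluations is $\sH(K)$ for a unique covariance $K$, its \emph{reproducing kernel} \cite{Ar}.

For $J\subset T$ we write $K_J=K|_{J\times J}$ and
\[
\ip fg_J=\ip{f|_J}{g|_J}_{\sH(K_J)},\qquad \|f\|_J^2=\ip ff_J,
\]
with $\sH(K_\varnothing)=\{0\}$. Let $\Pi_J$ be the orthogonal projection in $\sH(K)$ onto the closed span of $\{k_t:t\in J\}$.

\begin{lemma}[Restriction, Aronszajn \cite{Ar}]\label{lem:res}
Let $K$ be a covariance on $T$, and let $J\subset T$.
\begin{enumerate}
\item[(a)] The null space of $\Pi_J$ consists of the $f\in\sH(K)$ that vanish on $J$.
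\item[(b)] Restriction maps $\sH(K)$ into $\sH(K_J)$, and $\ip fg_J=\ip f{\Pi_Jg}_T$. In particular $\|f\|_J\le\|f\|_T$.
\item[(c)] Every element of $\sH(K_J)$ has an extension $g\in\sH(K)$, called its \emph{minimal extension}, such that $\ip fg_T=\ip fg_J$ for all $f\in\sH(K)$.
\end{enumerate}
\end{lemma}

The \emph{Schur complement} of $K_J$ in $K$ is
\begin{equation}\label{eq:schur}
(K/K_J)(s,t)=K(s,t)-\ip{k_s}{k_t}_J=(k_s-\Pi_Jk_s)(t),\qquad s,t\in T.
\end{equation}
It is the Gram kernel of the vectors $k_s-\Pi_Jk_s$, hence a covariance, and it vanishes if $s$ or $t$ lies in $J$. It is identically zero exactly when $\Pi_J$ is the identity. So by (a),
\begin{equation}\label{eq:zero}
K/K_J=0\iff\text{no nonzero $f\in\sH(K)$ vanishes on $J$.}
\end{equation}

\begin{definition}[Serrated Domains and Completions]
A \emph{serrated domain} is a set $\Omega=\bigcup_{j=1}^m I_j\times I_j$, where $I_1,\dots,I_m$ are intervals with union $I$. A \emph{partial covariance} is a function $K_\Omega:\Omega\to\mathbb R$ whose restriction $K_J$ to each square $J\times J\subset\Omega$ is a covariance. A \emph{completion} is a covariance on $I$ that agrees with $K_\Omega$ on $\Omega$.
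\end{definition}

From now on $K_\Omega$ is an arbitrary partial covariance on a serrated domain. We discard any interval contained in another, which leaves $\Omega$ unchanged, and number the rest from left to right. Then $I_i\cap I_k\subset I_j$ for $i\le j\le k$. Put
\[
J_p=I_p\cap I_{p+1},\qquad L_p=I_1\cup\dots\cup I_p,\qquad R_p=I_{p+1}\cup\dots\cup I_m .
\]
The only geometric facts we need are
\begin{equation}\label{eq:cut}
L_p\cap R_p=J_p,\qquad \Omega\subset(L_p\times L_p)\cup(R_p\times R_p),\qquad 1\le p<m.
\end{equation}
The overlaps $J_p$ may be empty.

\section{The Canonical Completion}\label{sec:canon}

Let $\sH$ be the space of all $f:I\to\mathbb R$ such that $f|_{I_j}\in\sH(K_{I_j})$ for every $j$. For $f,g\in\sH$ set
\begin{equation}\label{eq:ip}
\ip fg_\star=\sum_{j=1}^m\ip fg_{I_j}-\sum_{p=1}^{m-1}\ip fg_{J_p}.
\end{equation}
Every term is defined, by Lemma \ref{lem:res}(b), and depends only on the prescribed values $K_\Omega$.

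\begin{theorem}[Existence]\label{thm:exist}
The form \eqref{eq:ip} makes $\sH$ a Hilbert space with continuous point evaluations. Its reproducing kernel $K_\star$ is a completion of $K_\Omega$.
\end{theorem}

We call $K_\star$ the \emph{canonical completion}. Whenever there is only one completion, it is of course $K_\star$.

\begin{example}[Brownian Motion]
Let $I=[0,1]$, $I_j=[a_j,b_j]$ and $K_\Omega(s,t)=s\wedge t$. The local norms are $\|f\|_{[a,b]}^2=f(a)^2/a+\int_a^b(f')^2$, where for $a=0$ the first term is replaced by the constraint $f(0)=0$. Since $J_p=[a_{p+1},b_p]$, the endpoint terms in \eqref{eq:ip} cancel and $\|f\|_\star^2=\int_0^1(f')^2$. Hence $K_\star(s,t)=s\wedge t$ everywhere.
\end{example}

In \cite{WP} the canonical completion is defined instead as the output of the following procedure. The next section shows that the two definitions agree.

\begin{algorithm}[Successive Filling \cite{WP}]\label{alg}
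Start with the blocks $I_1,\dots,I_m$ and with $K=K_\Omega$. While more than one block remains, choose any two consecutive blocks $E=I_a\cup\dots\cup I_p$ and $F=I_{p+1}\cup\dots\cup I_b$. They meet in $J_p$. Set
\begin{equation}\label{eq:fill}
K(s,t)=K(t,s)=\ip{K(s,\cdot)}{K(t,\cdot)}_{J_p},\qquad s\in E\setminus J_p,\quad t\in F\setminus J_p,
\end{equation}
and replace $E$ and $F$ by the single block $E\cup F$.
\end{algorithm}

\section{Canonicity and the Markov Property}\label{sec:markov}

Regard $\Omega$ as the edge set of a graph on $I$. A set $S\subset I$ \emph{separates} $s$ and $t$ if every finite path from $s$ to $t$ has a vertex in $S$.

\begin{definition}[Markov Covariance]
A covariance $K$ on $I$ is \emph{Markov} with respect to $\Omega$ if
\begin{equation}\label{eq:markov}
K(s,t)=\ip{K(s,\cdot)}{K(t,\cdot)}_{\sH(K_S)}\qquad\text{whenever $S$ separates $s$ and $t$.}
\end{equation}
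\end{definition}

Here the two functions are restricted to $S$, so the equation says $(K/K_S)(s,t)=0$. It holds automatically if $s$ or $t$ lies in $S$. Hence it makes no difference whether the endpoints of a path are counted among its vertices.

To interpret \eqref{eq:markov}, let $X$ be a centred Gaussian process with covariance $K$. Then $\mathbb E[X_t\mid X_S]$ is the projection of $X_t$ onto the closed span of $X_S=\{X_u:u\in S\}$, and the residuals are independent of $X_S$. The isometry $X_t\mapsto k_t$ therefore gives $\operatorname{Cov}(X_s,X_t\mid X_S)=(K/K_S)(s,t)$ almost surely. Thus $K$ is Markov exactly when $X$ has the global Markov property, that is, when $X$ is a graphical model over $\Omega$ in the sense of \cite{WP}.

\begin{theorem}[Canonicity]\label{thm:canon}
Let $K_\Omega$ be a partial covariance on a serrated domain.
\begin{enumerate}
\item[(a)] $K_\star$ is Markov with respect to $\Omega$.
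\item[(b)] Algorithm \ref{alg} is well defined and returns $K_\star$, in whichever order the blocks are merged.
\item[(c)] No other completion is Markov with respect to $\Omega$.
\end{enumerate}
\end{theorem}

Theorems \ref{thm:exist} and \ref{thm:canon} together are the main theorem of \cite{WP}. They also give the norm formula of \cite{WP2}.

\begin{remark}[Junction Trees]
Let the $I_j$ be arbitrary sets indexed by the vertices of a finite tree, with $I_i\cap I_k\subset I_j$ whenever $j$ lies between $i$ and $k$. Let $p$ range over the edges, let $J_p$ be the intersection of the sets at the two ends of $p$, and let $L_p,R_p$ be the unions of the sets on its two sides. Then \eqref{eq:cut} holds, and the proofs of both theorems apply unchanged, with blocks corresponding to subtrees. This is the setting of \cite[Section 5.4]{WP2}.
\end{remark}

\section{Conditions for Unique Completion}\label{sec:unique}

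The space $\sH$ also explains the criterion of \cite[Theorem 5.1]{WP}.

\begin{theorem}[Unique Completion]\label{thm:unique}
The following are equivalent.
\begin{enumerate}
\item[(I)] $K_\Omega$ has exactly one completion.
\item[(II)] For some $r\in\{1,\dots,m\}$, we have $K_{I_p}/K_{J_p}=0$ for $1\le p<r$ and $K_{I_{q+1}}/K_{J_q}=0$ for $r\le q<m$.
\end{enumerate}
\end{theorem}

Under (II), a function in $\sH$ is determined by its values on $I_r$. If (II) fails, $\sH$ contains two nonzero functions whose supports are joined by no edge of $\Omega$, and they provide a rank-two perturbation of $K_\star$. Perturbation by self-adjoint operators on the RKHS is a standard device; compare \cite[Section 3]{WP2}.

\section{Description of All Completions}\label{sec:all}

Every completion is obtained by running Algorithm \ref{alg} from left to right with one additional term in \eqref{eq:fill}. As in \cite[Section 6]{WP}, this rests on the classical description of cross-covariances by contractions \cite{Ba}.

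\begin{theorem}[All Completions]\label{thm:all}
Let $K:I\times I\to\mathbb R$ be a symmetric extension of $K_\Omega$, and suppose that $K_{L_p}$ is a covariance for some $p<m$. Let $(u_s)$ and $(v_t)$ be families of vectors in two Hilbert spaces, with Gram kernels $U=K_{L_p}/K_{J_p}$ and $V=K_{I_{p+1}}/K_{J_p}$. Then $K_{L_{p+1}}$ is a covariance if and only if there is an operator $\Psi_p$ with $\|\Psi_p\|\le1$ such that
\[
K(s,t)=\ip{K(s,\cdot)}{K(t,\cdot)}_{J_p}+\ip{u_s}{\Psi_pv_t},\qquad s\in L_p\setminus J_p,\quad t\in I_{p+1}\setminus J_p .
\]
\end{theorem}

Since $L_1=I_1$ and $L_m=I$, successive choices of $\Psi_1,\dots,\Psi_{m-1}$ produce exactly the completions, and the zero choices produce $K_\star$. Each step uses the values of $K$ chosen at the earlier steps, which need not be those of $K_\star$.

\begin{remark}[Integral Operators]
Suppose the $I_j$ are compact and $K_\Omega$ is continuous. Then $t\mapsto k_t$ is continuous on each $I_j$, so $U$ and $V$ are continuous. Let $\mathbf U,\mathbf V$ be their integral operators on $L^2$. By Mercer's theorem we may take $u_s=\sum_i\lambda_i^{1/2}e_i(s)e_i$, where $(\lambda_i,e_i)$ are the eigenpairs of $\mathbf U$, and likewise for $v_t$. The additional term is then the kernel of $\mathbf U^{1/2}\Psi_p\mathbf V^{1/2}$, which is the form used in \cite{WP}.
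\end{remark}

\section{Proofs of the Statements}\label{sec:proofs}

The subsections follow the order of the sections above. Once an index $r$ is fixed, $B_j$ will denote the overlap of $I_j$ with its neighbour on the side of $I_r$:
\[
B_j=J_j\quad(j<r),\qquad B_j=J_{j-1}\quad(j>r).
\]

\subsection{Background}

\begin{proof}[Proof of Lemma \ref{lem:res}]
Let $W$ be the range of $\Pi_J$. By the reproducing property, $f\perp W$ if and only if $f$ vanishes on $J$, which is (a). Restriction sends the $k_t$, $t\in J$, to the generators of $\sH(K_J)$ and preserves their inner products. Norm limits are pointwise limits in both spaces, so restriction is a unitary map from $W$ onto $\sH(K_J)$. As it annihilates $W^\perp$, (b) follows. For (c), take the extension that lies in $W$.
\end{proof}

\subsection{The Canonical Completion}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
For any $r$, the terms of \eqref{eq:ip} can be regrouped as
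\begin{equation}\label{eq:regroup}
\ip fg_\star=\ip fg_{I_r}+\sum_{j\ne r}\Big[\ip fg_{I_j}-\ip fg_{B_j}\Big].
\end{equation}
When $f=g$ each bracket is nonnegative, by Lemma \ref{lem:res}(b). Hence
\[
\max_r\|f\|_{I_r}^2\le\ip ff_\star\le\sum_j\|f\|_{I_j}^2 .
\]
By the first inequality, \eqref{eq:ip} is an inner product, point evaluations are continuous, and a Cauchy sequence converges in every $\sH(K_{I_j})$. Its pointwise limit therefore lies in $\sH$, and is its limit in norm by the second inequality. So $\sH$ is a Hilbert space with a reproducing kernel $K_\star$.

Now let $t\in I_r$, and put $g=K_\Omega(t,\cdot)$ on $I_r$. Moving outwards from $I_r$, define $g$ on $I_j$ as the minimal extension of $g|_{B_j}$, which lies in $\sH(K_{B_j})$ by Lemma \ref{lem:res}(b). No conflict arises, because by \eqref{eq:cut} the interval $I_j$ meets those already treated only in $B_j$. For this $g\in\sH$, all brackets in \eqref{eq:regroup} vanish by Lemma \ref{lem:res}(c). Thus
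\[
\ip fg_\star=\ip fg_{I_r}=f(t)\qquad\text{for all }f\in\sH,
\]
and so $g=K_\star(t,\cdot)$. It follows that $K_\star=K_\Omega$ on $I_r\times I_r$ for every $r$.
\end{proof}

\subsection{Canonicity and the Markov Property}

\begin{proof}[Proof of Theorem \ref{thm:canon}]
(a) Let $S$ separate $s$ and $t$. In $\sH=\sH(K_\star)$ put $f=k_s-\Pi_Sk_s$, which vanishes on $S$. By \eqref{eq:schur}, we must show that $f(t)=0$.

Let $A$ be the set of points reachable from $s$ by a path with no vertex in $S$. Then $s\in A\cup S$ and $t\notin A$. Put $g=f\,\mathbf 1_{I\setminus A}$, which vanishes on $A\cup S$. If $I_j$ meets $A$, then $I_j\subset A\cup S$, since any two points of $I_j$ are adjacent; so $g=0$ on $I_j$. Otherwise $g=f$ on $I_j$. Hence $g\in\sH$. The same alternative holds on each $J_p\subset I_p$, so $\ip gg_\star=\ip fg_\star$, term by term in \eqref{eq:ip}. Since $\Pi_Sg=0$ by Lemma \ref{lem:res}(a),
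\[
\|g\|_\star^2=\ip{k_s-\Pi_Sk_s}{g}_\star=g(s)=0 .
\]
Therefore $f(t)=g(t)=0$.

(b) and (c). Let $K'$ be any Markov completion. We claim that every run of Algorithm \ref{alg} writes only values of $K'$. Suppose this holds before the step that merges $E$ and $F$, as it does at the start. By \eqref{eq:cut}, no edge joins $L_p\setminus J_p$ to $R_p\setminus J_p$, so $J_p$ separates the points $s,t$ in \eqref{eq:fill}. The right side of \eqref{eq:fill} uses only values already known, so it is $\ip{K'(s,\cdot)}{K'(t,\cdot)}_{J_p}$. This is defined by Lemma \ref{lem:res}(b), and equals $K'(s,t)$ by \eqref{eq:markov}. Thus every run returns $K'$. By (a) we may take $K'=K_\star$, which proves (b). Any Markov completion then equals the common output $K_\star$, which proves (c).
\end{proof}

This finishes the proof of the main theorem.

\subsection{Conditions for Unique Completion}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
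Assume (II), which says that $K_{I_j}/K_{B_j}=0$ for all $j\neq r$. By \eqref{eq:zero}, a function in $\sH$ that vanishes on $B_j$ vanishes on $I_j$. Moving outwards, one that vanishes on $I_r$ is zero. Let $K$ be a completion and $D=K-K_\star$. Every $D(t,\cdot)$ lies in $\sH$, by Lemma \ref{lem:res}(b). For $t\in I_r$ it vanishes on $I_r$, and so is zero. By symmetry, $D(s,\cdot)$ then vanishes on $I_r$ for every $s\in I$. Hence $D=0$.

Assume that (II) fails. Its failure for the index $m$ gives a least $r<m$ with $K_{I_r}/K_{J_r}\ne0$. Its failure for this $r$ gives $q\ge r$ with $K_{I_{q+1}}/K_{J_q}\ne0$. By \eqref{eq:zero}, some nonzero $f\in\sH(K_{I_r})$ vanishes on $J_r$. Extend it by zero on $R_r$, and by minimal extensions to the left, to obtain $f\in\sH$. In the same way we obtain a nonzero $g\in\sH$ that vanishes on $L_q$. Scale them so that $2\|f\|_\star\|g\|_\star\le1$, and set
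\[
K(s,t)=K_\star(s,t)+f(s)g(t)+g(s)f(t).
\]
As $q\ge r$, on each $I_j$ either $f$ or $g$ vanishes identically. So $K=K_\Omega$ on $\Omega$. For $h=\sum_i\alpha_iK_\star(t_i,\cdot)$, the Cauchy--Schwarz inequality gives
\[
\sum_{i,j}\alpha_i\alpha_jK(t_i,t_j)=\|h\|_\star^2+2\ip hf_\star\ip hg_\star\ge0 .
\]
Thus $K$ is a completion. Choose $s,t$ with $f(s)\ne0$ and $g(t)\ne0$. Then $g(s)=0$, so $K(s,t)\ne K_\star(s,t)$, and (I) fails.
\end{proof}

\subsection{Description of All Completions}

\begin{proof}[Proof of Theorem \ref{thm:all}]
By Lemma \ref{lem:res}(b), applied to $K_{L_p}$ and $K_{I_{p+1}}$, the Gram kernel $G(s,t)=\ip{K(s,\cdot)}{K(t,\cdot)}_{J_p}$ is defined on $L_{p+1}$. Put $C=K_{L_{p+1}}-G$. If $K_{L_{p+1}}$ is a covariance, so is its Schur complement $C$. If $C$ is a covariance, so is the sum $K_{L_{p+1}}=C+G$.

The kernel $C$ equals $U$ on $L_p\times L_p$ and $V$ on $I_{p+1}\times I_{p+1}$, so it vanishes when either argument lies in $J_p$. Hence it is a covariance if and only if
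\[
\|u\|^2+\|v\|^2+2\sum_{i,j}\alpha_i\beta_jC(s_i,t_j)\ge0
\]
for all finite sums $u=\sum_i\alpha_iu_{s_i}$ and $v=\sum_j\beta_jv_{t_j}$ with $s_i\in L_p\setminus J_p$ and $t_j\in I_{p+1}\setminus J_p$. Rescaling $\beta$ shows that this is equivalent to $|\sum_{i,j}\alpha_i\beta_jC(s_i,t_j)|\le\|u\|\|v\|$ for all such sums. In other words, $(u_s,v_t)\mapsto C(s,t)$ extends to a bilinear form of norm at most one. By the Riesz theorem, such forms are exactly the $\ip{\cdot}{\Psi_p\,\cdot}$ with $\|\Psi_p\|\le1$.
\end{proof}

\end{document}
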